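\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The spectral radius of graphs without a prescribed subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_{n,k}=K_k\vee\overline{K_{n-k}}$, and let $S_{n,k}^+$ be this graph with one more edge. Gao and Hou proved that, for $n\ge13k^2$, these two graphs maximize the spectral radius among graphs with no subdivision of $C_{2k+1}$ and of $C_{2k+2}$, respectively. We extend their theorem from cycles to graphs of maximum degree $\Delta$, in the linear range $n\ge 2^{O(\Delta)}k$. More generally, let $H$ be any graph with vertex cover number $k+1$ and at most $d(k+1)$ edges. If $n\ge\binom{k+d}{d}^{O(1)}$, then every graph of order $n$ with maximum spectral radius and no subdivision of $H$ contains $S_{n,k}$, and likewise for minors. This was previously known for sufficiently large $n$. For subdivisions, both thresholds are optimal up to the constant in the exponent.
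\end{abstract}

\section{Introduction}

Graphs are finite and simple unless stated otherwise. We write $N(v)$ and $d_G(v)$ for the neighborhood and the degree of a vertex $v$ of $G$, and $e(G)$ for the number of edges. The spectral radius $\mu(G)$ is the largest eigenvalue of the adjacency matrix $A(G)$, and $\tau(G)$ is the minimum size of a vertex cover. A \emph{subdivision} of $H$ arises by replacing the edges of $H$ with internally disjoint paths. Thus a cycle of length at least $\ell$ is a subdivision of $C_\ell$.

Let $S_{n,k}=K_k\vee\overline{K_{n-k}}$, and let $S_{n,k}^+$ be $S_{n,k}$ with one additional edge. These graphs are extremal in many problems of Brualdi--Solheid--Tur\'an type. Nikiforov~\cite{Nik} proved this for paths and conjectured it for cycles of prescribed lengths. The following theorem was a step towards his conjecture.

\begin{thm}[Gao and Hou~\cite{GH}]\label{thm:GH}
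Suppose that $G$ has $n\ge13k^2$ vertices, where $k\ge2$.

(a) If $\mu(G)\ge\mu(S_{n,k})$ and $G\ne S_{n,k}$, then $G$ has a cycle of length at least $2k+1$.

(b) If $\mu(G)\ge\mu(S_{n,k}^+)$ and $G\ne S_{n,k}^+$, then $G$ has a cycle of length at least $2k+2$.
\end{thm}

Cioab\u a, Desai and Tait~\cite{CDT} later proved Nikiforov's conjecture. Kuang, Liu, Sun, Wang and Zeng~\cite{KLSWZ} showed that, for large $k$, the condition in (b) forces $C_{2k+2}$ once $n$ exceeds a constant multiple of $k$. For $2$-connected graphs without long cycles, Ai, Lei, Ning and Shi~\cite{ALNS} reduced the problem to a list of explicit graphs. Zhai and Liu~\cite{ZL} treated vertex-disjoint cycles for large $n$.

For a general forbidden graph, the best results concern large $n$. Call a graph \emph{extremal for $H$-subdivisions} if it has maximum spectral radius among the graphs of its order that contain no subdivision of $H$, and define \emph{extremal for $H$-minors} similarly. The next theorem is due to Zhai, Fang and Lin~\cite{ZFL} for minors and to Sun, Wang and Yang~\cite{SWY} for subdivisions. Both papers also allow families of graphs.

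\begin{thm}[\cite{SWY,ZFL}]\label{thm:old}
Let $\tau(H)=k+1\ge2$. If $n$ is sufficiently large in terms of $H$, then every graph of order $n$ that is extremal for $H$-subdivisions or for $H$-minors contains $S_{n,k}$.
\end{thm}

We show that the spectral conditions of Theorem~\ref{thm:GH} force much more than a long cycle, and that they do so when $n$ is linear in $k$. From now on $H$ has no isolated vertices.

\begin{thm}\label{thm:bounded}
There is an absolute constant $C_1$ with the following property. Let $k,\Delta\ge1$, let $H$ have maximum degree at most $\Delta$, and let $G$ have order $n\ge2^{C_1\Delta}k$.

(a) Suppose that $H\subseteq S_{n,k}^+$. If $\mu(G)\ge\mu(S_{n,k})$ and $G\ne S_{n,k}$, then $G$ contains a subdivision of $H$.

(b) Suppose that $H$ is a subgraph of both graphs obtained by adding an edge to $S_{n,k}^+$. If $\mu(G)\ge\mu(S_{n,k}^+)$ and $G\ne S_{n,k}^+$, then $G$ contains a subdivision of $H$.
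\end{thm}

The choices $H=C_{2k+1}$ and $H=C_{2k+2}$ give Theorem~\ref{thm:GH} with a linear bound on $n$. The same bound gives disjoint cycles of lengths at least $\ell_1,\dots,\ell_r$ whenever $\sum\lceil\ell_i/2\rceil=k+1$. Here (a) applies if some $\ell_i$ is odd, and (b) applies if some $\ell_i$ is at least $6$. Theorem~\ref{thm:bounded} follows from our main result, which covers every $H$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $k,d$ be positive integers, and let $\tau(H)=k+1$ and $e(H)\le d(k+1)$. Assume one of the following.

(a) $n\ge\binom{k+d}{d}^{C}$.

(b) $n\ge2^{Cd}k$, and $H$ has a minimum vertex cover outside which all degrees are at most $k/2+1$.

\noindent Then every graph of order $n$ that is extremal for $H$-subdivisions or for $H$-minors contains $S_{n,k}$.
\end{thm}

For example, wheels have a linear threshold. Both bounds are optimal apart from the value of $C$.

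\begin{thm}\label{thm:sharp}
There are absolute constants $c,c_0>0$ such that the following hold for all integers $k,d\ge c_0$.

(a) There are $H$ with $\tau(H)=k+1$ and $e(H)=d(k+1)$, and $n\ge\binom{k+d}{d}^{c}$, such that no graph of order $n$ that is extremal for $H$-subdivisions contains $S_{n,k}$.

(b) If $k\ge2d$, there are $H$ with $\tau(H)=k+1$ and maximum degree at most $d$, and $n\ge2^{cd}k$, such that no graph of order $n$ that is extremal for $H$-subdivisions or for $H$-minors contains $S_{n,k}$.
\end{thm}

As in \cite{CDT,SWY,ZFL}, we first find $k$ vertices with large eigenvector entries and then move edges towards them. In the linear range one cannot afford to pigeonhole over neighborhoods. We use instead a weighted form of dependent random choice (see~\cite{FS}), and keep all errors proportional to the distance from $S_{n,k}$.

Section 2 collects the tools. Theorems~\ref{thm:bounded} and~\ref{thm:main} are proved in Section 3, and Theorem~\ref{thm:sharp} in Section 4. Section 5 contains some remarks and a problem.

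\section{Preliminaries}

In this section and the next, $k,d,H$ are as in Theorem~\ref{thm:main}, and $G$ is a graph of order $n$ with no subdivision of $H$. Logarithms are natural and the constants in $O(\cdot)$ are absolute. We use the following notation:
\begin{itemize}\itemsep0pt
\item[-] $h=k+1$ and $m=dh$, so that $e(H)\le m\le2dk$;
\item[-] $W$ is a minimum vertex cover of $H$ (under (b), the given one), and $I=V(H)\setminus W$;
\item[-] $H'$ is $H$ with each edge inside $W$ subdivided once; it is bipartite with classes $W$ and $I'$, where $|I'|\le m$;
\item[-] $\Lambda(b)=\log\binom{k+b}{k}=\sum_{j=1}^b\log(1+k/j)$, so that $\Lambda(b)/b$ is nonincreasing;
\item[-] $x(Y)=\sum_{v\in Y}x_v$ for a vector $x$, and $y_+=\max\{y,0\}$.
\end{itemize}
Given a set $K$ of $k$ vertices of $G$, we put
\[
S=V(G)\setminus K,\quad a_v=|K\setminus N(v)|,\quad q=\frac1{|S|}\sum_{v\in S}a_v,\quad S_0=\{v\in S:a_v=0\}.
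\]

We need three known results.

\begin{fact}[Mader~\cite{Mad}]\label{f:mader}
A graph of average degree at least $4j$ has a $j$-connected subgraph.
\end{fact}

\begin{fact}[Thomas and Wollan~\cite{TW}]\label{f:link}
In a $10j$-connected graph, any $j$ disjoint pairs of vertices can be joined by $j$ disjoint paths.
\end{fact}

\begin{fact}[Marcus, Spielman and Srivastava~\cite{MSS}]\label{f:ram}
For all $d\ge3$ and $h\ge1$ there is a $d$-regular bipartite multigraph with classes of size $h$ whose eigenvalues, apart from one $d$ and one $-d$, have absolute value at most $2\sqrt{d-1}$.
\end{fact}

The first of our four lemmas is standard.

\begin{lem}\label{lem:link}
If $F$ is $11j$-connected and $|V(J)|+e(J)\le j$, then every injection $V(J)\to V(F)$ extends to a subdivision of $J$ in $F$. Moreover, $G$ has an orientation with all out-degrees $O(dk)$.
\end{lem}

\begin{proof}
For each end of each edge of $J$, choose a new neighbor of its image, outside the image of $V(J)$. Delete the image of $V(J)$ and apply Fact~\ref{f:link}. Since $|V(H)|+e(H)\le3m$, Fact~\ref{f:mader} now shows that every subgraph of $G$ has average degree less than $132m$. Repeatedly remove a vertex of minimum degree, orienting its remaining edges outwards.
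\end{proof}

\begin{lem}\label{lem:common}
If $|S_0|>m$, then every vertex of $S$ has fewer than $2d$ neighbors in $S_0$.
\end{lem}

\begin{proof}
Suppose that $u\in S$ has at least $2d$. Some $w\in W$ has degree at most $2m/h=2d$. Map $w$ to $u$, the rest of $W$ to $K$, the neighbors of $w$ in $H'$ into $N(u)\cap S_0$, and the rest of $I'$ into $S_0\setminus\{u\}$. This gives $H'\subseteq G$, a contradiction.
\end{proof}

\begin{lem}\label{lem:orient}
If $|S|\ge4m+2$, then $G[S]$ has an orientation in which every vertex $v$ has out-degree $O(d(a_v+q+1))$. In particular, $e(G[S])=O(d(q+1)|S|)$.
\end{lem}

\begin{proof}
Let $a\ge q+1$ be an integer and put $j=40da$. Let $F\subseteq G[S]$ be such that every edge has an end $v$ with $a_v\le a$. We first show that $F$ has average degree less than $132j$.

Suppose not. A random set of $\lceil|V(F)|/2\rceil$ vertices of $F$ induces a graph of expected average degree at least $44j$. Hence $F$ has an $11j$-connected subgraph $F'$ with at most $(|S|+1)/2$ vertices. The set $Y=\{v\in V(F'):a_v\le a\}$ is a vertex cover of $F'$, so $|Y|\ge11j$.

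For $u\in K$ let
\[
\eta(u)=\frac{|S\setminus N(u)|}{|S|}+\frac{|Y\setminus N(u)|}{|Y|},
\]
and let $\eta(*)=1$ for a new symbol $*$. These numbers sum to at most $q+a+1\le2a$. By averaging, some bijection $\phi:W\to K\cup\{*\}$ satisfies $\sum_{w\in W} d_H(w)\eta(\phi(w))\le4da$. Put
\[
W_0=\{w\in W:\eta(\phi(w))>1/2\},\qquad B=\Big\{z\in I':\sum_{w\sim z}\eta(\phi(w))>1/4\Big\}.
\]
At most $8da$ edges of $H'$ meet $W_0$, so $|W_0|\le8da$. Also $|B|\le16da$, and $B$ contains all neighbors of $W_0$ in $H'$.

Take a random injection $\psi:B\cup W_0\to Y$. Call an edge $zw$ of $H'$ with $z\in B$ and $w\in W\setminus W_0$ \emph{missed} if $\psi(z)\phi(w)\notin E(G)$. We can fix $\psi$ so that at most $4da$ edges are missed. For each missed edge choose a new vertex $y_{zw}\in Y$ adjacent to $\phi(w)$; there are at least $|Y|/2$ candidates. We must join $\psi(z)$ to $y_{zw}$ for each missed edge, and $\psi(z)$ to $\psi(w)$ for each edge $zw$ with $w\in W_0$. This involves at most $28da$ vertices and $12da$ paths, so Lemma~\ref{lem:link} provides the paths inside $F'$.

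Finally, for $z\in I'\setminus B$ the images of the neighbors of $z$ lie in $K$ and have at least $3|S|/4$ common neighbors in $S$. At least $m$ of these lie outside $F'$. Placing the vertices of $I'\setminus B$ greedily completes a subdivision of $H'$, a contradiction.

Now for $a=1,2,4,\dots$ let $F_a$ consist of the edges $uv$ of $G[S]$ with $a/2<\min\{a_u,a_v\}+q+1\le a$. By the above, $F_a$ has an orientation with out-degrees $O(da)$. A vertex $v$ meets $F_a$ only if $a<2(a_v+q+1)$, and summing over $a$ proves the lemma.
\end{proof}

\begin{lem}\label{lem:entropy}
Let $K,L$ be disjoint finite sets with $|K|=k$, let $b$ be a positive integer, and let $\omega_u>0$ $(u\in L)$ have sum at most $b$. Let $(X_v)_{v\in P}$ be a nonempty finite family of $h$-subsets of $K\cup L$ such that
\[
|X_v\cap L|\le b\quad\text{and}\quad\sum_{u\in X_v\cap L}\log(1/\omega_u)\le30\min\{b,\Lambda(b)\}.
\]
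Let $p(T)$ be the proportion of $v\in P$ with $T\subseteq X_v$. Fix $1\le i\le h$, and choose $v\in P$ and then an $i$-subset $T$ of $X_v$ uniformly at random. Then $\E\log(1/p(T))\le34i\Lambda(b)/h$. If $i\le k/2+1$, then also $\E\log(1/p(T))\le34ib/h$.
\end{lem}

\begin{proof}
Put $N=k+2b$ and $\omega(T)=\prod_{u\in T\cap L}\omega_u$. A given $T$ is chosen with probability $p(T)/\binom hi$. For $j\le b$, the sum of $\omega(T')$ over the $j$-subsets $T'$ of $L$ is at most $b^j/j!\le\binom{2b}{j}$. Therefore
\[
\E\frac{\omega(T)}{p(T)}\le\binom hi^{-1}\sum_{j\le b}\binom{k}{i-j}\binom{2b}{j}\le\binom hi^{-1}\binom Ni.
\]
Each element of $X_v$ lies in $T$ with probability $i/h$, so Jensen's inequality gives
\[
\E\log\frac1{p(T)}\le\sum_{j=0}^{i-1}\log\frac{N-j}{h-j}+\frac{30i}{h}\min\{b,\Lambda(b)\}.
\]
The terms of the sum increase with $j$. Hence the sum is at most $\frac ih\log\binom Nh$, and
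\[
\log\binom Nh=\sum_{j=1}^{2b-1}\log(1+h/j)\le2\Lambda(2b)\le4\Lambda(b).
\]
If $i\le k/2+1$, then each term is at most $2b/(h-i+1)\le4b/h$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:bounded} and~\ref{thm:main}}

Let $D=C_0d$, where $C_0$ is an integer that is large compared with all constants in $O(\cdot)$. Put $\lambda=\Lambda(d)$ under hypothesis (a) of Theorem~\ref{thm:main}, and $\lambda=d$ under hypothesis (b). We have $e^\lambda\ge d+1$ and $e^{\Lambda(d)}>k$. So by taking $C$ large in terms of $C_0$ we may assume that
\begin{equation}\label{eq:n}
n\ge(De^\lambda)^{7000}k.
\end{equation}

Suppose that $\mu=\mu(G)\ge\mu(S_{n,k})$, and let $x$ be a nonnegative eigenvector for $\mu$. Let $K$ consist of $k$ vertices with the largest entries, and scale $x$ so that $x(K)=k$. Put $\xi=\max_{v\in S}x_v$, so that $\xi\le1$. Since $\mu(S_{n,k})$ is the largest root of $y^2-(k-1)y-k(n-k)$,
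\begin{equation}\label{eq:mu}
\mu^2\ge(k-1)\mu+k|S|\ge kn/2.
\end{equation}
Summing $\mu^2x_u=\sum_{v\sim u}\mu x_v$ over $u\in K$ gives
\begin{equation}\label{eq:sum}
k\mu^2\le k(k-1)\mu+\sum_{v\in S}(k-a_v)\mu x_v.
\end{equation}

The main step is the following stability statement.

\begin{lem}\label{lem:stab}
We have $q\le D^{-6}$ and $\xi\le D^{-3}$.
\end{lem}

\begin{proof}
Write $V=V(G)$ and orient $G$ as in Lemma~\ref{lem:link}. By \eqref{eq:mu},
\[
\mu x(V)=\sum_v d_G(v)x_v\le kn+2e(G)=O(d\mu^2).
\]
Thus $x(V)=O(d\mu)$, and every entry of $x$ is at most $x(V)/\mu=O(d)$. For $Y\subseteq V$, split $\mu x(Y)=\sum_{v\in Y}\sum_{u\sim v}x_u$ according to the direction of $uv$. This gives $\mu x(Y)=O(dk)(d|Y|+x(V))$, and so
\begin{equation}\label{eq:mass}
x(Y)\le D^2\mu\big(|Y|/n+\sqrt{k/n}\big).
\end{equation}
Similarly $\mu\sum_v x_v^2=2\sum_{uv\in E(G)}x_ux_v=O(d^2k)x(V)$, so $\sum_v x_v^2=O(d^3k)$.

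Define
\[
L=\{u\in S:x_u\ge D^{-11}\},\quad R=S\setminus L,\quad Q=\sum_{u\in L}x_u^2,\quad t=q+Q.
\]
Then $t=O(d^3k)$ and $|L|\le D^{22}t\le D^{25}k$. It is enough to prove $t\le D^{-6}$, so assume that $t>D^{-6}$.

Let $\beta_v=x(N(v)\cap L)$ and $\rho_v=x(N(v)\cap R)$. Since $q+1\le2D^6t$, Lemma~\ref{lem:orient} gives
\begin{equation}\label{eq:rho}
\sum_{v\in S}\rho_v\le2D^{-11}e(G[S])\le D^{-4}t|S|.
\end{equation}
All entries on $K$ are at least $\xi$, so $\mu x_v\le k-\xi a_v+\beta_v+\rho_v$ for $v\in S$. Substituting this in \eqref{eq:sum} and using \eqref{eq:mu} and \eqref{eq:rho}, we obtain
\begin{equation}\label{eq:q}
q\le\frac1{|S|}\sum_{v\in S}(\beta_v-\xi a_v)_++D^{-4}t.
\end{equation}
In particular $L\ne\emptyset$, since otherwise $t=q\le D^{-4}t$.

Call a pair of vertices of $K\cup L$ \emph{bad} if it has fewer than $3m$ common neighbors in $R$. Put $s=D^{-5}t$, and note that $s\le k/12$.

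\begin{claim}\label{c:clean}
There is a set $R_1\subseteq R$ with $|R_1|\le6D^{54}m$ such that, for each $v\in R\setminus R_1$, deleting at most $s$ vertices from $N(v)\cap(K\cup L)$ leaves a set $U_v$ in which every vertex lies in at most $2s$ bad pairs.
\end{claim}

Every $u\in K\cup L$ has $x_u\ge D^{-11}$. By \eqref{eq:mass} with $Y=N(u)$ and by \eqref{eq:n}, it has at least $D^{-14}n+3m$ neighbors in $R$. So a vertex in a bad pair is nonadjacent to at least $D^{-14}n$ vertices of $R$, and at most $D^{14}q$ vertices of $K$ lie in bad pairs. Hence there are at most $2D^{44}t^2$ bad pairs.

Let $R_1$ be the set of $v\in R$ whose neighborhood contains more than $s^2$ bad pairs. Then $|R_1|s^2\le6D^{44}t^2m$. For $v\in R\setminus R_1$, delete the vertices lying in more than $2s$ bad pairs within $N(v)$. There are at most $s$ of them, which proves the claim.

\medskip
For $v\in R\setminus R_1$ put $a_v'=|K\setminus U_v|$, $\beta_v'=x(U_v\cap L)$ and $b_v=|U_v\cap L|$. Then $a_v'\le a_v+s$ and $\beta_v\le\beta_v'+s$. Call $v$ \emph{rich} if
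\begin{equation}\label{eq:rich}
\beta_v'\ge(\xi+1/4)a_v'\quad\text{and}\quad\beta_v'(1+\beta_v'/k)\ge t/100.
\end{equation}

\begin{claim}\label{c:rich}
At most $m+2d|L|+3Dme^{6800\lambda}$ vertices are rich.
\end{claim}

A rich vertex with $a_v'=0$ lies in $S_0$ and has a neighbor in $L$. By Lemma~\ref{lem:common} there are at most $m+2d|L|$ such vertices. Every rich vertex satisfies
\[
D^{-3}t\le\min\{t/200,k\}\le\beta_v'\le b_v\le D^{22}t.
\]
This range meets at most $D$ intervals $(b/2,b]$ with $b$ a power of two. So if the claim fails, there are a positive integer $b$ and a set $P$ of at least $3me^{6800\lambda}$ rich vertices with $a_v'\ge1$ and $b/2<b_v\le b$. Note that $s\le D^{-2}b$. We shall find a subdivision of $H$.

Let $v\in P$, and write $a=a_v'$ and $\beta=\beta_v'$. From $\xi b_v\ge\beta\ge\frac54\xi a$ we get $a\le\frac45b_v$. From $\xi\le1$ and \eqref{eq:rich} we get $\beta-\xi a\ge\beta/5$. Let $X_v$ consist of $U_v\cap K$ and the $a+1$ vertices of $U_v\cap L$ with the largest entries. Then $|X_v|=h$, and each $u\in X_v\cap L$ has $x_u\ge(\beta-\xi a)/b\ge\beta/(5b)$.

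Put $\omega_u=bx_u^2/t$ for $u\in L$. These weights sum to at most $b$. For $u\in X_v\cap L$, using \eqref{eq:rich} and $a\le k$, we have
\[
\frac1{\omega_u}\le\frac{25bt}{\beta^2}\le2500b\Big(\frac1\beta+\frac1k\Big)\le\frac{12500b}{a}.
\]
As $1\le a\le\min\{k,b\}$, it follows that
\[
\sum_{u\in X_v\cap L}\log(1/\omega_u)\le30a\log(1+b/a)\le30\min\{b,\Lambda(b)\}.
\]
So Lemma~\ref{lem:entropy} applies. Observe that a set $T$ has at least $p(T)|P|$ common neighbors in $R$.

\medskip\noindent{\bf Case 1.} Hypothesis (a) holds and $b\le d$.

Lemma~\ref{lem:entropy} with $i=h$ gives an $h$-set $T$ with $p(T)\ge e^{-34\lambda}$. Then $H'\subseteq K_{h,m}\subseteq G$, a contradiction.

\medskip\noindent{\bf Case 2.} Hypothesis (a) holds and $b>d$, or hypothesis (b) holds.

Choose $v\in P$ and a bijection $\phi:W\to X_v$ uniformly at random. For $z\in I$ let $T_z=\phi(N_H(z))$. Since $\sum_{z\in I}d_H(z)\le dh$, Lemma~\ref{lem:entropy} gives
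\[
\sum_{z\in I}\E\log(1/p(T_z))\le34b\lambda,
\]
where under (a) we used $d\Lambda(b)\le b\Lambda(d)$. Call $z$ \emph{poor} if $T_z$ has fewer than $3m$ common neighbors in $R$. A poor $z$ has $\log(1/p(T_z))>6800\lambda$, so the number $N_1$ of poor vertices satisfies $\E N_1\le b/200$.

Call the vertices of $U_v\setminus X_v$ \emph{spare}. There are $b_v-a_v'-1\ge b/10-1$ of them. For $u\in X_v$ let $\theta(u)$ be the proportion of spare vertices that form a bad pair with $u$, or $0$ if there are no spare vertices. By Claim~\ref{c:clean}, $\sum_{u\in X_v}\theta(u)\le2s$. Let $N_2$ be the number of edges of $H[W]$ mapped to bad pairs, and let $N_3=\sum_{w\in W}d_H(w)\theta(\phi(w))$. Then
\[
\E N_2\le m\cdot\frac{2s}{k}\le4ds,\qquad \E N_3\le\frac{2m}{h}\cdot2s=4ds.
\]
We can therefore fix $v$ and $\phi$ with $N_1+N_2+N_3\le b/100$.

If $b<100$, then $N_1=N_2=0$. If $b\ge100$, there are at least $9b/100$ spare vertices, and we make two repairs. First, map the poor vertices injectively to spare vertices. A random choice shows that this can be done so that at most $N_3$ of their edges are mapped to bad pairs. Second, for each edge mapped to a bad pair $uu'$, choose an unused spare vertex $u''$ that forms a bad pair with neither $u$ nor $u'$, and replace $uu'$ by $uu''$ and $u''u'$. At each step at most $b/100+4s$ spare vertices are excluded, so this is possible.

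In either case it remains to choose distinct common neighbors in $R$ for the sets $T_z$ with $z$ not poor and for some pairs that are not bad. At most $2m$ choices are needed, each with at least $3m$ candidates. The result is a subdivision of $H$. This contradiction proves Claim~\ref{c:rich}.

\medskip
Let $Y$ be the union of $K$, $L$, $R_1$ and the set of rich vertices. By the two claims and \eqref{eq:n}, $|Y|\le D^{-30}n$.

\begin{claim}\label{c:ordinary}
If $v\notin Y$, then $(\beta_v-\xi a_v)_+\le a_v/4+t/40$ and $\beta_v(1+\beta_v/k)\le4a_v+t/40$.
\end{claim}

If the first inequality in \eqref{eq:rich} fails, then $\beta_v\le(\xi+1/4)a_v+3s\le3k/2$, and hence $\beta_v(1+\beta_v/k)\le4a_v+8s$. If the second fails, then $\beta_v(1+\beta_v/k)\le t/50+3s$. Since $s=D^{-5}t$, the claim follows.

\medskip
We use Claim~\ref{c:ordinary} outside $Y$, and the bound $\beta_v\le|L|\le D^{22}t$ on $Y$. First, \eqref{eq:q} gives
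\[
q\le q/4+t/40+2D^{-8}t+D^{-4}t,
\]
so $q\le t/25$. Second, the eigenvalue equations on $L$ give $\mu^2Q=\sum_{v\in V}\beta_v\mu x_v$. Outside $Y$ we have $\mu x_v\le k+\beta_v+\rho_v$ and $\beta_v\le4k+t=O(d^3k)$. Thus, by \eqref{eq:mu}, \eqref{eq:mass} and \eqref{eq:rho},
\begin{align*}
Q&\le\frac{|L|x(Y)}{\mu}+\frac1{k|S|}\sum_{v\notin Y}\beta_v(k+\beta_v+\rho_v)\\
&\le2D^{-6}t+4q+t/40+O(d^3D^{-4}t)\le4q+t/25.
\end{align*}
Hence $t=q+Q\le6t/25$, which is impossible.
\end{proof}

\begin{center}{\bf Proof of Theorem~\ref{thm:main}}\end{center}

Let $G$ be extremal for $H$-subdivisions or for $H$-minors. In both cases $G$ has no subdivision of $H$. Taking minors does not increase $\tau$, so $S_{n,k}$ has no $H$-minor and $\mu\ge\mu(S_{n,k})$. Thus Lemma~\ref{lem:stab} applies.

Put $Z=S\setminus S_0$. We have $|S_0|\ge(1-q)|S|\ge0.99n$, and $e(G[S])=O(dn)$ by Lemma~\ref{lem:orient}. From \eqref{eq:sum} we get $\mu^2\le k\mu+kn+2\xi e(G[S])$. Together with \eqref{eq:n} and \eqref{eq:mu}, this gives $\mu^2\le1.2kn$. Every $v\in S_0$ has $x_v\ge k/\mu$, and so
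\begin{equation}\label{eq:K}
x_u\ge k|S_0|/\mu^2\ge3/4\qquad(u\in K).
\end{equation}

Let $M$ be the number of nonadjacent pairs of vertices that meet $K$. We must show that $M=0$, so suppose that $M\ge1$. Choose $X\subseteq S_0$ with $|X|=\min\{4m,D^2M\}$. Form $G'$ from $G$ by adding these $M$ pairs as edges and deleting all edges of $G[S]$ that meet $X\cup Z$. The next two claims contradict the choice of $G$.

\begin{claim}
If $G'$ contains a subdivision of $H$ (respectively, an $H$-minor), then so does $G$.
\end{claim}

Let $H^*$ be a minimal subgraph of $G'$ containing the subdivision or the minor. It has no isolated vertices, and $\sum_u(d_{H^*}(u)-2)_+\le2m$. For a subdivision this is clear. For a minor, each branch set induces a tree in $H^*$, and the sum of $d_{H^*}(u)-2$ over the branch set of $z$ is $d_H(z)-2$; by minimality no term is negative unless the branch set is a single vertex. Hence at most $2k+2m\le4m$ edges of $H^*$ meet $K$. Recall that in $G'$ all neighbors of $X\cup Z$ lie in $K$.

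Suppose that $|X|=4m$. The vertices of $H^*$ in $X\cup Z$ and the edges of $H^*[K]$ number at most $4m$ together. Move these vertices into $X$, and subdivide these edges with further vertices of $X$. This gives a subdivision of $H^*$ in $G$.

Otherwise $|X|=D^2M<4m$, so $|Z|\le M\le k/D$. Any permutation of $X\cup Z$ or of $K$ is an automorphism of $G'$. So we may assume that $Z$ consists of the vertices of $X\cup Z$ of smallest degree in $H^*$, where unused vertices have degree $0$. The degrees on $Z$ then sum to at most $4m|Z|/|X|\le k/2$. Thus at least $k/2$ vertices of $K$ have no $H^*$-neighbor in $Z$. They span at most $8dk$ edges of $H^*$, so by Tur\'an's theorem they include an independent set of size at least $k/(66d)\ge2M$. Permute $K$ so that this set contains every vertex of $K$ that has a non-neighbor in $G$. Then $H^*\subseteq G$, and the claim is proved.

\begin{claim}
$\mu(G')>\mu$.
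\end{claim}

Assign each deleted edge to one of its ends in $X\cup Z$, as follows. An edge inside $Z$ goes to its tail in the orientation of Lemma~\ref{lem:orient}. An edge between $Z$ and $S_0$ goes to its end in $Z$. Any other deleted edge goes to an end in $X$. By Lemmas~\ref{lem:common} and~\ref{lem:orient}, a vertex $v\in Z$ receives $O(da_v)$ edges, and a vertex of $X$ receives fewer than $2d$.

For $v\in X\cup Z$, let $c_v$ be $x(N(v)\cap K)$ plus the entries at the other ends of the edges assigned to $v$. By \eqref{eq:K} and $\xi\le D^{-3}$, we have $c_v\le k-a_v/2$ on $Z$ and $c_v\le k+2d\xi$ on $X$. Therefore
\[
c_v^2\le k^2-ka_v/2\quad(v\in Z),\qquad c_v^2\le k^2+6d\xi k\quad(v\in X).
\]
In the expansion of $x^TA(G)x-\mu x^Tx=0$, the terms involving $X\cup Z$ add up to
\[
\sum_{v\in X\cup Z}(2x_vc_v-\mu x_v^2)\le\sum_{v\in X\cup Z}c_v^2/\mu.
\]
Let $y$ equal $k/\mu$ on $X\cup Z$ and agree with $x$ elsewhere. In $y^TA(G')y-\mu y^Ty$, each vertex of $X\cup Z$ contributes $k^2/\mu$. Each new edge inside $K$ contributes at least $9/8>k/(2\mu)$, and the other terms are unchanged. Hence
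\[
y^TA(G')y-\mu y^Ty\ge\frac k\mu\Big(\frac M2-6d\xi|X|\Big)\ge\frac{kM}{\mu}\Big(\frac12-\frac{6d}{D}\Big)>0.
\]
This proves the claim and Theorem~\ref{thm:main}.\qed

\begin{center}{\bf Proof of Theorem~\ref{thm:bounded}}\end{center}

In both parts $\tau(H)\le k+1$. If $\tau(H)\le k$, add $k+1-\tau(H)$ disjoint edges on new vertices. In the enlarged graph some $k$ vertices meet all edges but one, so it is a subgraph of $S_{n,k}^+$. Hence we may assume that $\tau(H)=k+1$, and then $e(H)\le\Delta(k+1)$.

Take $d=\Delta$ and $C_1=3C$. If $\Delta\le k/2+1$, hypothesis (b) of Theorem~\ref{thm:main} holds. Otherwise $\binom{k+\Delta}{\Delta}\le2^{3\Delta}$, and hypothesis (a) holds. So every graph of order $n$ that is extremal for $H$-subdivisions contains $S_{n,k}$. By the assumption on $H$, it equals $S_{n,k}$ in part (a), and it equals $S_{n,k}$ or $S_{n,k}^+$ in part (b). A graph $G$ that satisfies the spectral condition and has no subdivision of $H$ is therefore itself extremal. As $\mu(S_{n,k})<\mu(S_{n,k}^+)$, the theorem follows.\qed

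\section{Proof of Theorem~\ref{thm:sharp}}

Again let $h=k+1$. Suppose that $G\supseteq S_{n,k}$ has no subdivision of $H$, and that $n>k+dh$. By Lemma~\ref{lem:common}, $\mu(G)<\sqrt{kn}+k+2d$. So it suffices to construct a graph $F$ of the required order $n$, without the subdivision or the minor, such that
\begin{equation}\label{eq:target}
\mu(F)\ge\sqrt{kn}+k+2d.
\end{equation}
Each $F$ will be bipartite with classes $L$ and $R$, and all vertices of $R$ will have the same degree $r$. Then $\mu(F)\ge e(F)/\sqrt{|L||R|}=r\sqrt{|R|/|L|}$.

\begin{center}{\bf Proof of Theorem~\ref{thm:sharp} (a)}\end{center}

Let $H$ be $K_{h,d-1}$ with a pendant edge at each vertex of the class $W$ of size $h$. Then $\tau(H)=h$ and $e(H)=dh$. Put $\sigma=\lfloor d/2\rfloor-1$ and $|L|=N=h+\sigma$.

Suppose that $F$ contains a subdivision of $H$. Each of the $h$ subdivided pendant edges meets $L$, so at most $\sigma$ vertices of $L$ lie outside them. Hence at least $d-1-\sigma\ge d/2$ vertices of the other class of $K_{h,d-1}$ lie in $R$ and have no subdivided edge. So it is enough to ensure that no $h$-subset of $L$ has $d/2$ or more common neighbors.

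Let $r=\lceil\sqrt{hN}\rceil$ and $B=\binom Nh$. Join each vertex of $R$ to an independent, uniformly random $r$-subset of $L$. This subset contains a given $h$-set with probability $p=\binom rh/B$. We claim that $p\le B^{-1/9}$. If $\sigma\le h$, then $r-h\le2\sigma/3$ and $B\le(eN/\sigma)^\sigma\le(N/\sigma)^{3\sigma}$, so
\[
1/p=\prod_{j=r-h+1}^{\sigma}(1+h/j)\ge(N/\sigma)^{\sigma/3}\ge B^{1/9}.
\]
If $\sigma>h$, then $r\le h^{1/3}N^{2/3}$ and $B\le(N/h)^{3h}$, so $1/p\ge(N/r)^h\ge B^{1/9}$.

Take $|R|=\lfloor B^{1/18}\rfloor$. The expected number of $h$-sets with at least $d/2$ common neighbors is at most $B(|R|p)^{d/2}\le B^{1-d/36}<1$, so a suitable $F$ exists. Since $\log B\ge\Lambda(\sigma)\ge\Lambda(d)/3$ and $c_0$ is large, its order satisfies
\[
n\ge\binom{k+d}{d}^{1/54}\ge(k+d)^5.
\]
Finally, $\mu(F)-\sqrt{kn}\ge\sqrt{h(n-N)}-\sqrt{kn}\ge(n-hN)/(2\sqrt{hn})\ge k+2d$.\qed

\begin{center}{\bf Proof of Theorem~\ref{thm:sharp} (b)}\end{center}

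The construction is in the spirit of the Ramsey lower bound of Graham, R\"odl and Ruci\'nski~\cite{GRR}. Let $H$ be the simple graph underlying the multigraph in Fact~\ref{f:ram}, with classes $W$ and $I$. It has a perfect matching, so $\tau(H)=h$. By the expander mixing lemma,
\begin{equation}\label{eq:mix}
|X||Y|\le4h^2/d\quad\text{if no edge joins $X\subseteq W$ to $Y\subseteq I$.}
\end{equation}

Put $A=2^{800}$, $j=\lfloor d/A^3\rfloor$, $g=Aj$ and $\ell=\lceil h/(g-3j)\rceil$. Let $L$ consist of $g$ \emph{groups} of size $\ell$. Since $\ell\ge A$, the excess $\sigma=|L|-h$ lies between $3j\ell$ and $4j\ell$.

Arrange the groups in $j$ rows of length $A$. A \emph{type} is a set of $j$ groups, one from each row. Two random types share at least $j/200$ groups with probability at most $2^jA^{-j/200}=2^{-3j}$. So there are $2^j$ types, any two of which share fewer than $j/200$ groups. For each of them put $\lfloor h/360\rfloor$ vertices in $R$, adjacent to all of $L$ except the groups of that type.

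Then $n\ge2^{cd}k$ for a suitable $c$, and $r^2/|L|\ge(g-2j)\ell\ge(1+1/A)h$. For large $c_0$ it follows that
\begin{equation}\label{eq:F}
\mu(F)\ge\sqrt{(1+1/A)h(n-2h)}>\sqrt{hn}+2h,
\end{equation}
which implies \eqref{eq:target}.

Suppose that $F$ has an $H$-minor. Call a vertex of $H$ \emph{outer} if its branch set avoids $L$, in which case it is a single vertex of $R$. Call it \emph{simple} if its branch set has exactly one vertex in $L$. For each edge of the perfect matching, one of its two branch sets meets $L$. So at least $h-\sigma$ of these edges have one outer end and one simple end. By symmetry we may assume that the set $Y$ of outer vertices of $I$ has size at least $h/3$. Outer vertices are pairwise nonadjacent, so by \eqref{eq:mix} at most $12h/d\le j\ell$ vertices of $W$ are outer. Hence the set $X$ of simple vertices of $W$ has size at least $h-\sigma-j\ell\ge|L|-9j\ell$.

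Call a group \emph{full} if at least half of it lies in branch sets of vertices of $X$. At most $18j$ groups are not full. If the type of $z\in Y$ contains a full group, then $z$ has no neighbor in $H$ among the corresponding vertices of $X$. By \eqref{eq:mix}, each full group thus belongs to the types of at most $8h^2/(d\ell)\le8gh/d$ vertices of $Y$. Consequently at most $16g^2h/(dj)\le h/6$ vertices of $Y$ have a type with $j/2$ or more full groups.

The other vertices of $Y$ number at least $h/6$, so they have at least $60$ different types. Sixty of these types together contain at least $30j-\binom{60}{2}j/200>18j$ groups that are not full. This is a contradiction.\qed

\medskip\noindent{\bf Remark.} In the last construction $H\subseteq S_{n,h}$, and $\mu(F)>\mu(S_{n,h}^+)$ by \eqref{eq:F}. So the exponential dependence on $\Delta$ is necessary in both parts of Theorem~\ref{thm:bounded}.

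\section{Concluding remarks}

Theorems~\ref{thm:main} and~\ref{thm:sharp} determine, up to the constant in the exponent, how large $n$ must be in the subdivision case of Theorem~\ref{thm:old}, in the worst case over all $H$ with given large $k$ and $d$. For minors we proved optimality only under hypothesis (b).

We have not computed $C$ or $C_1$. For a single cycle and small $k$, the explicit range of Theorem~\ref{thm:GH} is therefore wider than ours. It would be interesting to know the best constant for disjoint long cycles.

\begin{prob}
What is the least $\gamma$ such that Theorem~\ref{thm:bounded} holds for $\Delta=2$ and all $n\ge(\gamma+o(1))k$, as $k\to\infty$?
\end{prob}

\end{document}
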